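\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\usepackage[top=1.5in,bottom=1.5in,a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjecture}[thmx]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Rea}{\mathbb R}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\def \dens {\operatorname{dens}}
\def \Lip {\operatorname{Lip}}

\begin{document}

\title[Weak$^*$ separability of Lipschitz spaces]{An elementary approach to
the weak$^*$ separability of spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Candido, C\'uth and Vejnar
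that $\Lip_0(M)$ is $w^*$-separable for every complete locally separable metric
space $M$ of density at most continuum. The same method covers their two
classes of Banach spaces, and also every metric space of density $\omega_1$.
\end{abstract}

\maketitle

The space $\Lip_0(M)$ of real Lipschitz functions vanishing at the base point
of a metric space $M$ is the dual of the Lipschitz-free space $\F(M)$, and so it
carries a $w^*$ topology. This topology is separable if $M$ is separable, and it
is not if $\dens M>2^\omega$. In the range between, N.~Kalton
\cite[Proposition 5.1]{Kal11} obtained separability for $M=\ell_\infty$, and
R.~Aliaga, G.~Grelier and A.~Proch\'azka \cite[Section 2]{AGP24} obtained it for
uniformly discrete spaces. L.~Candido, M.~C\'uth and B.~Vejnar \cite{CCV24} then
proposed that nothing but the density matters.

\begin{conjecture}[\cite{CCV24}]\label{conj:main}
The space $(\Lip_0(M),w^*)$ is separable for every metric space $M$ with
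$\dens M\leq 2^\omega$.
\end{conjecture}

They confirmed it, by three different arguments, for complete locally separable
spaces, for Banach spaces with a projectional skeleton, and for Banach spaces
with a $w^*$-separable dual ball. The first case, \cite[Theorem 21]{CCV24}, is
the hardest, and our main aim is to give it a simple proof.

The original proof builds a Lipschitz map $M\to\ell_\infty$ out of a
$\sigma$-discrete base and establishes local lower estimates for it, case by
case. It deduces that the linearization $\F(M)\to\F(\ell_\infty)$ is injective
by means of the intersection theorem of \cite{AP20,APPP20}, which in turn relies
on Weaver's theory of ideals of Lipschitz algebras \cite{WeaverBook}. Finally, it
applies Kalton's result on $\ell_\infty$.

Our proof needs none of these steps. We split $M$ into separable open pieces and
label the pieces by real numbers. On each piece, countably many functions
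approximate all the others. Taking suprema over rational intervals of labels, we
serve all the pieces with a single countable set. It remains to see that a
nonzero element of $\F(M)$ is detected inside one piece, and this follows from
Cantor's intersection theorem.

In this way we verify Conjecture~\ref{conj:main} for
\begin{itemize}
\item complete locally separable metric spaces (Theorem~\ref{thm:locSep}),
\item Banach spaces with a Markushevich basis or with a $w^*$-separable dual,
which include both classes of Banach spaces above (Corollary~\ref{cor:banach}),
\item metric spaces of density at most $\omega_1$ (Theorem~\ref{thm:omega1}).
\end{itemize}
The last item shows that the conjecture follows from the continuum hypothesis.
We do not know of an earlier proof of this, nor of the second item in this
generality.

Section~\ref{sec:locSep} contains the whole proof of the main theorem.
Sections~\ref{sec:banach} and~\ref{sec:omega1} treat the other two items. They
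are independent of each other and take only Lemma~\ref{lem:coding} from
Section~\ref{sec:locSep}. Section~\ref{sec:remarks} records what is left open.

We write $B(x,r)$ for an open ball and $\Lip(M)$ for the space of all real
Lipschitz functions on $M$. For $\mu\in\F(M)$ and $f\in\Lip(M)$ we put
$\mu(f):=\langle\mu,f-f(0)\rangle$, so the base point plays no further role. A
net in $\Lip(M)$ \emph{converges boundedly} if it converges pointwise and its
Lipschitz constants are bounded. Only two facts about $\F(M)$ are used.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:cont} If $f_i\to f$ boundedly, then $\mu(f_i)\to\mu(f)$ for every
$\mu\in\F(M)$. This is clear for linear combinations of point evaluations, and
these are norm dense in $\F(M)$.
\item\label{F:total} If $H\subset\Lip(M)$ is countable and no nonzero
$\mu\in\F(M)$ vanishes on $H$, then $(\Lip_0(M),w^*)$ is separable. Indeed, by
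the Hahn--Banach theorem the rational linear combinations of the functions
$h-h(0)$, $h\in H$, are $w^*$-dense.
\end{enumerate}

\section{Complete locally separable spaces}\label{sec:locSep}

A metric space is \emph{locally separable} if each of its points has a separable
neighborhood. In this section we prove the following.

\begin{thm}[Candido, C\'uth, Vejnar]\label{thm:locSep}
If $M$ is a complete locally separable metric space of density at most
$2^\omega$, then $(\Lip_0(M),w^*)$ is separable.
\end{thm}

Each of the three hypotheses enters through one short statement. We begin with
the bound on the density. Suprema over rational intervals are borrowed from
Kalton's Lipschitz embedding of $c_0(2^\omega)$ into $\ell_\infty$
\cite[Section 5]{Kal11}; see also \cite{AL78} and \cite[Proposition 28]{CCV24}.
Here they serve to recover functions as limits, so no distances have to be
estimated.

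\begin{lemma}\label{lem:coding}
Let $M$ be a metric space, let $|T|\leq 2^\omega$, and let
$h_t:M\to[0,\infty)$, $t\in T$, be $1$-Lipschitz functions such that
$\{t\colon h_t(x)>\varepsilon\}$ is finite for all $x\in M$ and $\varepsilon>0$.
Then there is a countable set $H$ of $1$-Lipschitz functions such that each
$h_t$ is the pointwise limit of a sequence from $H$. In particular, every
$\mu\in\F(M)$ which vanishes on $H$ vanishes at every $h_t$.
\end{lemma}
\begin{proof}
We may assume that $T\subset\Rea$. Let $H$ consist of the functions
\[
h_I:=\sup\{h_s\colon s\in I\cap T\},
\]
where $I$ is an interval with rational endpoints which meets $T$. They are
finite and $1$-Lipschitz. Given $t\in T$, take such intervals $I_n\ni t$ with
lengths tending to $0$. Fix $x\in M$ and $\varepsilon>0$. For large $n$ the
interval $I_n$ misses the finitely many $s\neq t$ with $h_s(x)>\varepsilon$, and
then $h_t(x)\leq h_{I_n}(x)\leq h_t(x)+\varepsilon$. Hence $h_{I_n}\to h_t$
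pointwise. The last assertion follows from \ref{F:cont}.
\end{proof}

Next we use completeness. The statement below is known from the theory of
supports \cite[Theorem 2.1 and Proposition 2.7]{APPP20}, and localization of this
kind is also a step in \cite[Lemma 22]{CCV24}. We prove it directly.

\begin{lemma}\label{lem:local}
Let $\U$ be an open cover of a complete metric space $M$ and let
$0\neq\mu\in\F(M)$. Then $\mu(f)\neq0$ for some Lipschitz function $f$ with
values in $[0,1]$ which vanishes outside a member of $\U$.
\end{lemma}
\begin{proof}
Call a Lipschitz function $f:M\to[0,1]$ \emph{active} if $\mu(f)\neq0$. Active
functions exist. Indeed, passing to a positive or negative part, we find a
Lipschitz $\varphi\geq0$ with $\mu(\varphi)\neq0$, and by \ref{F:cont} the
function $\frac1n\min\{\varphi,n\}$ is active for large $n$.

We claim that for every active $f$ and every $\varepsilon>0$ there is an active
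$g\leq f$ which vanishes outside a ball of radius $\varepsilon$. For finite sets
$A\subset M$ put
\[
f_A:=\min\Big\{f,\ \max_{p\in A}\Big(1-\frac{d(\cdot,p)}{\varepsilon}\Big)^+\Big\},
\qquad f_\emptyset:=0.
\]
Since $f_A=f$ on $A$, the net $(f_A)$ converges boundedly to $f$. By
\ref{F:cont}, some $f_A$ is active. Choose such an $A$ of the least possible
size and pick $p\in A$. Then $g:=f_A-f_{A\setminus\{p\}}$ satisfies
$0\leq g\leq f$, vanishes outside $B(p,\varepsilon)$, and
$\mu(g)=\mu(f_A)\neq0$. This proves the claim.

By the claim there are active functions $f_1\geq f_2\geq\cdots$ such that $f_n$
vanishes outside a ball of radius $1/n$. The sets $S_n:=\overline{\{f_n>0\}}$ are
nonempty, closed and decreasing, and their diameters tend to $0$. As $M$ is
complete, they have a common point $x$. If $x\in U\in\U$, then $S_n\subset U$ for
large $n$, and $f_n$ is the required function.
\end{proof}

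Local separability is used through a classical decomposition due to Alexandroff
and Sierpi\'nski, see \cite{Sie33} and \cite[Exercise 4.4.F]{Eng}. We include a
proof.

\begin{fact}\label{fact:pieces}
A locally separable metric space is a disjoint union of separable open sets.
\end{fact}
\begin{proof}
The function $r(x):=\sup\{s\in(0,1]\colon B(x,s)\text{ is separable}\}$ is
positive and $1$-Lipschitz. So
\[
N(x):=\big\{y\colon d(x,y)<\min\{r(x),r(y)\}\big\}
\]
is a separable open neighborhood of $x$, and $y\in N(x)$ if and only if
$x\in N(y)$. Put $N(S):=\bigcup_{x\in S}N(x)$. If $D$ is dense in $S$, then
$N(S)=N(D)$, because an open set $N(y)$ which meets $S$ also meets $D$. Thus
$N(S)$ is separable whenever $S$ is. The equivalence relation generated by
``$y\in N(x)$'' has the classes $N(x)\cup N(N(x))\cup\cdots$, which are therefore
open and separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locSep}]
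By Fact~\ref{fact:pieces}, $M$ is a disjoint union of nonempty separable open
sets $U_t$, $t\in T$. Clearly $|T|\leq\dens M\leq2^\omega$. Let $L_t$ be the set
of all $1$-Lipschitz functions $M\to[0,1]$ which vanish outside $U_t$. For
functions in $L_t$, pointwise convergence on $M$ is the same as pointwise
convergence on a countable dense set $D_t\subset U_t$. So $L_t$, with the
pointwise topology, embeds into the separable metrizable space $[0,1]^{D_t}$ and
has a countable dense subset $\{f_{t,j}\colon j\in\Nat\}$.

For fixed $j$, at most one of the functions $f_{t,j}$, $t\in T$, is nonzero at
any given point. Let $H_j$ be the countable set which Lemma~\ref{lem:coding}
assigns to this family. Suppose that $\mu\in\F(M)$ vanishes on
$\bigcup_{j\in\Nat}H_j$. Then it vanishes at every $f_{t,j}$, and by
\ref{F:cont} on every $L_t$. By scaling, it vanishes at every Lipschitz function
$M\to[0,1]$ which is zero outside some $U_t$. Lemma~\ref{lem:local} gives
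$\mu=0$, and \ref{F:total} completes the proof.
\end{proof}

\section{Banach spaces}\label{sec:banach}

Lemma~\ref{lem:coding} also gives a common proof of the two cases of
Conjecture~\ref{conj:main} which \cite[Corollary 5 and Theorem 12]{CCV24} settle
for Banach spaces. It uses neither twisted sums nor the lifting property.

\begin{thm}\label{thm:banach}
Let $X$ be a Banach space which admits an injective bounded linear operator into
$c_0(\Gamma)$, where $|\Gamma|\leq2^\omega$. Then $(\Lip_0(X),w^*)$ is separable.
\end{thm}

\begin{cor}\label{cor:banach}
Let $X$ be a Banach space with $\dens X\leq2^\omega$. If $X$ has a Markushevich
basis or $X^*$ is $w^*$-separable, then $(\Lip_0(X),w^*)$ is separable. In
particular, this holds if $X$ has a projectional skeleton or $B_{X^*}$ is
$w^*$-separable.
\end{cor}

We pass from linear functionals to Lipschitz functions by lattice operations, as
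in \cite[Lemma 18]{CCV24}. There the functionals have to be norming. We avoid
that requirement by the Krein--\v Smulian theorem: a linear subspace of $X^*$ is
$w^*$-closed as soon as its intersection with $B_{X^*}$ is.

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
We may assume that the operator has norm at most one. Its coordinates
$x_\gamma^*\in B_{X^*}$, $\gamma\in\Gamma$, separate the points of $X$. Apply
Lemma~\ref{lem:coding} to the family of all their positive and negative parts,
and let $H$ be the resulting set. Call a subset of $\Lip(X)$ a
\emph{$\Rat$-lattice} if it contains the constant $1$ and is closed under rational
linear combinations and finite maxima (hence also finite minima). The
$\Rat$-lattice generated by $H$ is countable. By \ref{F:total}, it is enough to
show that any $\mu\in\F(X)$ vanishing on it is zero.

By Zorn's lemma there is a maximal $\Rat$-lattice $V\supset H$ on which $\mu$
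vanishes. The limits of boundedly convergent nets from $V$ form a $\Rat$-lattice
containing $V$, and $\mu$ vanishes on it by \ref{F:cont}. By maximality, $V$ is
closed under bounded convergence. Consequently, $V$ is a real vector space, it
contains every $x_\gamma^*$, and $V\cap B_{X^*}$ is $w^*$-closed. The subspace
$V\cap X^*$ of $X^*$ is thus $w^*$-closed and separates the points of $X$, so
$X^*\subset V$.

For $p\in X$ and a $1$-Lipschitz function $f$ we have
\[
\|\cdot-p\|=\sup_{x^*\in B_{X^*}}\big(x^*-x^*(p)\big),\qquad
f=\inf_{p\in X}\big(f(p)+\|\cdot-p\|\big).
\]
The corresponding nets of finite maxima and finite minima converge boundedly. So
$V$ contains all the functions $\|\cdot-p\|$, and then all $1$-Lipschitz
functions. Hence $\mu=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:banach}]
If $(x_\gamma,x^*_\gamma)_{\gamma\in\Gamma}$ is a Markushevich basis with
$\|x_\gamma^*\|=1$, then $x\mapsto(x_\gamma^*(x))_\gamma$ is an injective operator
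into $c_0(\Gamma)$, and $|\Gamma|\leq|X|\leq2^\omega$. If $X^*$ is
$w^*$-separable, some sequence $(x_n^*)$ in $B_{X^*}$ separates the points of $X$,
and $x\mapsto(x_n^*(x)/n)_n$ is an injective operator into $c_0$. In both cases
Theorem~\ref{thm:banach} applies. Finally, every Banach space with a projectional
skeleton has a Markushevich basis \cite[Theorem 1.2]{Kal20}, and if $B_{X^*}$ is
$w^*$-separable, then so is $X^*$.
\end{proof}

\begin{remark}
The conjecture is also proved in \cite[Corollary 5]{CCV24} for metric spaces $M$
with an injective operator $S:\F(M)\to c_0(2^\omega)$. This follows at once from
Lemma~\ref{lem:coding}, applied to the positive and negative parts of the
coordinates of $S\circ\delta$, where $\|S\|\leq1$ and $\delta:M\to\F(M)$ is the
canonical isometry.
\end{remark}

\section{Spaces of density $\omega_1$}\label{sec:omega1}

At the first uncountable density, Lemma~\ref{lem:coding} can be applied without
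any assumption on the space.

\begin{thm}\label{thm:omega1}
If $M$ is a metric space with $\dens M\leq\omega_1$, then $(\Lip_0(M),w^*)$ is
separable. In particular, the continuum hypothesis implies
Conjecture~\ref{conj:main}.
\end{thm}

In place of functions with disjoint supports we use the increments of a
decreasing transfinite chain of functions. This imitates the usual way of
obtaining an injection into $c_0(\Gamma)$ from a projectional resolution of the
identity, see \cite{HMVZ}. The nonlinear operators $E_\beta$ below are given by
McShane's extension formula \cite{McS34}.

\begin{proof}[Proof of Theorem~\ref{thm:omega1}]
Let $\{p_\gamma\colon\gamma<\omega_1\}$ be dense in $M$, with repetitions allowed.
For $1\leq\beta\leq\omega_1$, let $C_\beta$ be the set of finite minima of the
functions $q+d(\cdot,p_\gamma)$, where $q\in\Rat$ and $\gamma<\beta$. It is
countable if $\beta<\omega_1$. For a $1$-Lipschitz function $f$ put
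\[
E_\beta f:=\inf_{\gamma<\beta}\big(f(p_\gamma)+d(\cdot,p_\gamma)\big),
\qquad\text{and let}\qquad
g_\beta:=2\inf_{\gamma<\beta}d(\cdot,p_\gamma).
\]
The functions $g_\beta$ decrease to $g_{\omega_1}=0$, and
$f\leq E_\beta f\leq f+g_\beta$. Moreover, $E_\beta f$ is the infimum of the
downward directed set $\{u\in C_\beta\colon u\geq f\}$ of $1$-Lipschitz functions.
So by \ref{F:cont},
\begin{equation}\label{eq:E}
\text{if $\mu\in\F(M)$ vanishes on $C_\beta$, then $\mu(E_\beta f)=0$.}
\end{equation}

For $1\leq\beta<\omega_1$ let $W_\beta:=\{E_\beta u-u\colon u\in C_{\beta+1}\}$.
This is a countable set of $2$-Lipschitz functions lying between $0$ and
$g_\beta$. For $1\leq\alpha<\omega_1$ enumerate
$\bigcup_{1\leq\beta\leq\alpha}W_\beta$ as $\{w_{\alpha,j}\colon j\in\Nat\}$ and put
\[
h_{\alpha,j}:=\min\{w_{\alpha,j},g_\alpha\}-\min\{w_{\alpha,j},g_{\alpha+1}\}.
\]
These functions are $4$-Lipschitz and
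$0\leq h_{\alpha,j}\leq g_\alpha-g_{\alpha+1}$, so
$\sum_\alpha h_{\alpha,j}(x)\leq g_1(x)$ for all $x$ and $j$. Hence
Lemma~\ref{lem:coding} applies to $(\frac14h_{\alpha,j})_\alpha$ for each $j$ and
gives a countable set $H_j$. Suppose that $\mu\in\F(M)$ vanishes on the countable
set $C_1\cup\bigcup_jH_j$, and therefore at every $h_{\alpha,j}$. By
\ref{F:total}, we only need to prove that $\mu=0$.

\medskip
\textbf{Step 1:} \emph{$\mu$ vanishes on every $W_\beta$.} Let $w\in W_\beta$. We
check by induction on $\alpha\in[\beta,\omega_1]$ that
$\mu(\min\{w,g_\alpha\})=\mu(w)$. For $\alpha=\beta$ this holds because
$w\leq g_\beta$. It passes from $\alpha$ to $\alpha+1$ because $w=w_{\alpha,j}$ for
some $j$ and $\mu(h_{\alpha,j})=0$. At a limit ordinal $\lambda$ it follows from
\ref{F:cont}, as $g_\alpha\to g_\lambda$ boundedly when $\alpha\uparrow\lambda$.
Taking $\alpha=\omega_1$ we get $\mu(w)=0$.

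\medskip
\textbf{Step 2:} \emph{$\mu$ vanishes on every $C_\beta$.} This is true for
$\beta=1$, and it passes to limit ordinals $\lambda$ because $C_\lambda$ is the
union of the earlier sets. If it is true for $\beta$ and $u\in C_{\beta+1}$, then
$\mu(u)=\mu(E_\beta u)-\mu(E_\beta u-u)=0$ by \eqref{eq:E} and Step~1.

\medskip
Every $1$-Lipschitz function $f$ equals $E_{\omega_1}f$, so Step~2 and
\eqref{eq:E} give $\mu(f)=0$. Thus $\mu=0$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not proved Conjecture~\ref{conj:main} in ZFC. The following comments
indicate where the arguments stop.
\begin{itemize}
\item By \cite[Fact 23]{CCV24}, the conjecture would follow from
Theorem~\ref{thm:locSep} without completeness. Our proof uses completeness only
in Lemma~\ref{lem:local}, and that lemma fails without it. For example, cover
$M=\{\pm(1+\frac1n)\colon n\in\Nat\}$ by singletons and take
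$\mu(f)=\lim_n\big(f(1+\frac1n)-f(-1-\frac1n)\big)$.
\item The proof of Theorem~\ref{thm:omega1} depends on the countability of the
sets $\bigcup_{1\leq\beta\leq\alpha}W_\beta$. We do not know whether the conclusion
holds for all spaces of density $\omega_2$ when $2^\omega\geq\omega_2$.
\item It is asked in \cite[Section 5]{CCV24} whether $\F(\ell_\infty/c_0)$ has a
$w^*$-separable dual. By Theorem~\ref{thm:omega1}, it does under the continuum
hypothesis.
\item All our results concern the whole space $\Lip_0(M)$. For the $w^*$-density of
its unit ball, which is a different question, see \cite[Section 2]{CCV24}.
\end{itemize}

\end{document}
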